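\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

\title{Uniqueness of minimizers of general least gradient problems
without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in every dimension, of the comparison and uniqueness
theorem of Jerrard, Moradifam and Nachman for the problem
\[
\inf_{u\in BV_f(\Omega)}\int_\Omega\varphi(x,Du).
\]
The original argument rests on partial regularity of anisotropic minimal
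boundaries, the Harnack inequality, topological dimension theory and integral
currents. The present one uses mollification, the Cauchy--Schwarz inequality
and textbook facts about $BV$ functions. It also needs less smoothness: for the
weighted problem $\inf\int_\Omega a|Du|$, the hypothesis $a\in C^{1,1}$ can be
replaced by local semiconcavity.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded open set whose boundary
is connected, and $\varphi:\Omega\times\R^n\to\R$ is continuous and has the
following two properties.

\medskip
($C_1$) For some $\alpha>0$, one has
$\alpha|\xi|\le\varphi(x,\xi)\le\alpha^{-1}|\xi|$ on $\Omega\times\R^n$.

\medskip
($C_2$) Each of the functions $\varphi(x,\cdot)$ is a norm.

\medskip
\noindent
To a finite $\R^n$-valued measure $\mu$ on $\Omega$ we associate the positive
measure $\varphi(x,\mu):=\varphi(x,\frac{d\mu}{d|\mu|})\,|\mu|$. Given
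$f\in C(\partial\Omega)$, the general least gradient problem is
\begin{equation}\label{problem}
\inf_{u\in BV_f(\Omega)}J(u),\qquad J(u):=\int_\Omega\varphi(x,Du),
\end{equation}
where
\[
BV_f(\Omega):=\Big\{u\in BV(\Omega):\
\lim_{r\to0}\ \esssup_{y\in\Omega,\ |y-x|<r}|u(y)-f(x)|=0
\ \text{ for all }x\in\partial\Omega\Big\}.
\]

Jerrard, Moradifam and Nachman \cite[Theorem 1.2]{JMN} proved comparison,
stability and uniqueness for minimizers of \eqref{problem}. They assume that
$\partial\Omega$ is Lipschitz, that $\varphi$ satisfies

\medskip
($C_3$) $\varphi\in W^{2,\infty}_{loc}(\Omega\times(\R^n\setminus\{0\}))$, and
for some $c>0$,
\[
D^2_\xi\varphi(x,\xi)\,p\cdot p\ \ge\ c\,|p-(p\cdot\xi)\xi|^2
\qquad(|\xi|=1,\ p\in\R^n),
\]
and that a further condition ($C_4$) holds, which bounds certain derivatives of
$\varphi$ of order up to three. Our purpose is to give a simple proof of their
theorem. We will need neither ($C_4$) nor the Lipschitz boundary.

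\begin{theorem}\label{main}
Assume $C_1$--$C_3$. For $i=1,2$, let $f_i\in C(\partial\Omega)$ and let $u_i$
be a minimizer of $J$ in $BV_{f_i}(\Omega)$. Then
\begin{equation}\label{onesided}
u_1-u_2\le\max_{\partial\Omega}(f_1-f_2)\qquad\text{a.e. in }\Omega.
\end{equation}
Consequently $|u_1-u_2|\le\max_{\partial\Omega}|f_1-f_2|$ a.e., the inequality
$f_1\le f_2$ implies $u_1\le u_2$ a.e., and \eqref{problem} cannot have two
distinct minimizers.
\end{theorem}

Condition $C_3$ enters only through the following consequence of it
(see Lemma \ref{hyp}).

\medskip
($C_3'$) For each compact $L\subset\Omega$ there are $c,\delta,\Lambda>0$ such
that, for all $x\in L$,
\begin{gather}
\xi\mapsto\varphi(x,\xi)-c|\xi|\ \text{ is convex},\label{elliptic}\\
\varphi(x+z,\xi+\zeta)+\varphi(x-z,\xi-\zeta)\le
2\varphi(x,\xi)+\Lambda(|z|^2+|\zeta|^2),\label{semiconcave}
\end{gather}
the latter whenever $|\xi|=1$ and $|z|+|\zeta|\le\delta$.

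\begin{theorem}\label{general}
Theorem \ref{main} remains true with $C_3'$ in place of $C_3$. In particular it
holds for $\varphi(x,\xi)=a(x)|\xi|$ if $a$ is locally semiconcave and lies
between two positive constants.
\end{theorem}

Here locally semiconcave means that every point has a neighborhood on which
$a(x)-C|x|^2$ is concave for some $C$. Such weights need not be differentiable.
By contrast, it is shown in \cite[Section 5]{JMN} that uniqueness can fail for
$a\in C^{1,\beta}$, for each $\beta<1$. The existence and low-dimensional
continuity theorems of \cite{JMN} are separate results and are not treated
here.

\medskip

For $\varphi(x,\xi)=|\xi|$, and under a curvature condition on
$\partial\Omega$, existence, uniqueness and continuity go back to Sternberg,
Williams and Ziemer \cite{SWZ}. Their method relies on the regularity of
minimal boundaries and on Simon's strict maximum principle \cite{Si}, and Zuniga
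\cite{Z} adapted it to construct continuous minimizers for $C^2$ weights. Other
uniqueness proofs exploit special structure: the domain is planar in \cite{DG},
and the weight is the magnitude of a current density in \cite{MNT}. The
monograph \cite{GM} surveys the subject.

The closest earlier work is \cite{JMN}, whose argument is the only one we know
for general $\varphi$ and $n$. It begins with the Schoen--Simon--Almgren bound
\cite{SSA} on the singular set of a minimizing boundary. (Figalli \cite{F} has
since developed such a theory for $C^{1,1}$ integrands.) Dimension theory then
shows that two level sets violating comparison must meet at regular points, and
the Harnack inequality makes them share a component of the regular set.
Finally, a decomposition theorem for integral currents forces that component to
reach $\partial\Omega$, which the boundary data forbid.

Our proof keeps the standard reduction to two nested minimizing sets
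$F\subset E$ that agree near $\partial\Omega$, and then proceeds without any
regularity of minimizers. Let $u_h,v_h$ be the mollifications of
$\chi_E,\chi_F$ at scale $h$. Mollifying raises the energy by at most $Ch^2$,
so ellipticity forces $\nabla u_h$ and $\nabla v_h$ to be almost parallel. By
Cauchy--Schwarz,
\[
v_h(u_h-v_h)\,\nabla u_h\wedge\nabla v_h\to0\qquad\text{in }L^1.
\]
This expression is the curl of a nonnegative multiple of $\nabla u_h$, and also
of a nonnegative multiple of $\nabla v_h$. But a compactly supported curl-free
portion of the gradient of a minimizer must vanish, since otherwise it could be
subtracted off. So both fields tend to zero. Their difference converges to a
nonzero multiple of $D\chi_{E\setminus F}$, and hence $E=F$.

Several ingredients are borrowed. Lemma \ref{levels} is due to Bombieri,
De Giorgi and Giusti \cite{BDG} in the isotropic case, and to \cite{JMN,M} in
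the anisotropic case. The use of unions and intersections, and the idea of
deleting a closed piece of boundary by means of the connectedness of
$\partial\Omega$, come from \cite[Section 4]{JMN}; Lemma \ref{curl} is a
version of that idea for measures. Comparing a minimizer with two opposite
localized translates, as in Lemma \ref{mollify}, is a finite-difference form of
the second variation, used for nonlocal perimeters by Savin and Valdinoci
\cite{SV} and by Cinti, Serra and Valdinoci \cite{CSV}. Proving uniqueness by
mollifying and applying a nonlinear function is in the spirit of DiPerna and
Lions \cite{DL}. To our knowledge, the curl argument in Theorem \ref{sets} and
the extension to semiconcave weights are new.

Section 2 lists the facts about $BV$ functions that we use. Section 3 contains
the proof of uniqueness under $C_3'$. In Section 4 we verify $C_3'$ in the
cases claimed above.

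\section{Preliminary results}

We write $B(r,x)$ for the open ball of radius $r$ about $x$, and $BV_c(\Omega)$
for the functions in $BV(\Omega)$ that vanish a.e. outside a compact subset of
$\Omega$. Functions on $\Omega$ are extended by zero. Fix an even, nonnegative
$\rho\in C_c^\infty(B(1,0))$ with integral one, and set
$\rho_h=h^{-n}\rho(\cdot/h)$ and $u_h=\rho_h*u$. On a given compact subset of
$\Omega$ we have $\nabla u_h=\rho_h*Du$ once $h$ is small. Constants $C$ never
depend on $h$. We also write
\[
p\wedge q=(p_iq_j-p_jq_i)_{i<j},\qquad
\curl X=(\partial_iX_j-\partial_jX_i)_{i<j},
\]
so that $|p\wedge q|^2=|p|^2|q|^2-(p\cdot q)^2$ and
$\curl(\psi\nabla g)=\nabla\psi\wedge\nabla g$.

By $C_2$, we have $\varphi(x,\mu+\mu')\le\varphi(x,\mu)+\varphi(x,\mu')$ as
measures, and $\varphi(x,\theta\mu)=\theta\,\varphi(x,\mu)$ for bounded Borel
$\theta\ge0$. The following standard facts will also be used. None of them
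concerns minimizers.

\medskip\noindent
{\bf Duality and coarea} \cite{AB}. Let $\varphi^0(x,\cdot)$ be the norm dual
to $\varphi(x,\cdot)$. For $u\in BV(\Omega)$ and open $U\subset\Omega$,
\begin{gather}
\int_U\varphi(x,Du)=\sup\Big\{\int_U u\,\nabla\cdot Y\,dx:\
Y\in C_c^\infty(U;\R^n),\ \varphi^0(x,Y)\le1\Big\},\label{dual}\\
J(u)=\int_{-\infty}^\infty J(\chi_{\{u>t\}})\,dt.\label{coarea}
\end{gather}
Applying \eqref{dual} to the sets $U=\{\eta>s\}$ and integrating in $s$, we see
that $u\mapsto\int\eta\,\varphi(x,Du)$ is lower semicontinuous under $L^1$
convergence whenever $0\le\eta\in C_c(\Omega)$.

\medskip\noindent
{\bf Change of variables.} Let $T$ be a smooth diffeomorphism of $\R^n$ that is
the identity outside a compact subset of $\Omega$, and let
$\cof A=(\det A)A^{-T}$. Then $D(u\circ T^{-1})$ is the image under $T$ of the
measure $(\cof DT)Du$. (This is the chain rule for smooth $u$, and follows in
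general by approximation.) Hence, with $\sigma=dDu/d|Du|$,
\begin{equation}\label{change}
J(u\circ T^{-1})=\int_\Omega
\varphi\big(T(x),\cof DT(x)\,\sigma(x)\big)\,d|Du|(x).
\end{equation}

\noindent
{\bf Densities} \cite[Theorems 3.59 and 3.61]{AFP}. A set $E$ of finite
perimeter in $\Omega$ has Lebesgue density $0$, $\frac12$ or $1$ at
$\calH^{n-1}$-a.e. point of $\Omega$, and $|D\chi_E|$ is the restriction of
$\calH^{n-1}$ to the points of density $\frac12$.

\begin{definition}
A function $u\in BV(\Omega)$ is \emph{minimizing} if $J(u)\le J(u+w)$ for all
$w\in BV_c(\Omega)$. A set $E\subset\Omega$ is \emph{minimizing} if $\chi_E$ is.
\end{definition}

Adding an element of $BV_c(\Omega)$ preserves $BV_f(\Omega)$, so every
minimizer of \eqref{problem} is minimizing.

\begin{lemma}\label{levels}
If $u$ is minimizing, then so is $\{u>t\}$ for a.e. $t$.
\end{lemma}

\begin{proof}
Take any $t$ for which $\chi:=\chi_{\{u>t\}}\in BV(\Omega)$. For $s>0$ let
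$p_s=\min\{1,(u-t)^+/s\}$, so that $p_s\to\chi$ in $L^1$ as $s\to0$. For
$w\in BV_c(\Omega)$, the coarea formula gives
\[
sJ(p_s)+J(u-sp_s)=J(u)\le J(u+sw)\le sJ(p_s+w)+J(u-sp_s).
\]
Thus $p_s$ is minimizing. Now fix $w$, and choose $\eta\in C_c^\infty(\Omega)$
with $0\le\eta\le1$ and $\eta=1$ near the support of $w$. Compare $p_s$ with
$\eta(\chi+w)+(1-\eta)p_s$, whose gradient is
$\eta D(\chi+w)+(1-\eta)Dp_s+(\chi-p_s)\nabla\eta$. This yields
\[
\int\eta\,\varphi(x,Dp_s)\le\int\eta\,\varphi(x,D(\chi+w))
+C\|\chi-p_s\|_{L^1}.
\]
By lower semicontinuity,
$\int\eta\,\varphi(x,D\chi)\le\int\eta\,\varphi(x,D(\chi+w))$. The
corresponding integrals with weight $1-\eta$ are equal, so
$J(\chi)\le J(\chi+w)$.
\end{proof}

\section{Uniqueness}

In this section we assume $C_1$, $C_2$ and $C_3'$. The first lemma says that
local mollification costs at most $O(h^2)$.

\begin{lemma}\label{mollify}
Let $u\in BV(\Omega)$ and let $V\subset\subset\Omega$ be open. For small $h$
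there is $\tilde u_h\in u+BV_c(\Omega)$ such that
\[
\tilde u_h=u_h\ \text{ in }V,\qquad J(\tilde u_h)\le J(u)+Ch^2.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near $\overline V$. For small
$y\in\R^n$ the map $T_y(x)=x+\eta(x)y$ is a diffeomorphism, and
\[
\cof DT_y(x)\,\xi=\xi+(y\cdot\nabla\eta(x))\,\xi-(y\cdot\xi)\,\nabla\eta(x).
\]
Both $T_y(x)-x$ and $\cof DT_y(x)\xi-\xi$ are linear in $y$ and vanish off the
support of $\eta$. Hence \eqref{change} and \eqref{semiconcave} show that
$u^y:=u\circ T_y^{-1}$ satisfies
\[
J(u^y)+J(u^{-y})\le2J(u)+C|y|^2.
\]
Set $\tilde u_h=\int\rho_h(y)\,u^y\,dy$. Since $u^y=u$ off the support of
$\eta$ and $u^y=u(\cdot-y)$ in $V$, only the energy bound remains to be
checked. By \eqref{dual} and the evenness of $\rho$,
\[
J(\tilde u_h)\le\int\rho_h(y)J(u^y)\,dy\le J(u)+Ch^2.\qedhere
\]
\end{proof}

The second lemma is the one place where the connectedness of $\partial\Omega$
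is needed.

\begin{lemma}\label{curl}
Let $u$ be minimizing. Let $\psi_h$ be smooth functions supported in a fixed
compact set $K\subset\Omega$, with $0\le\psi_h\le M$. If
$\curl(\psi_h\nabla u_h)\to0$ in $L^1$ as $h\to0$, then
$\psi_h\nabla u_h\to0$ in $L^1$.
\end{lemma}

\begin{proof}
Put $\theta_h=\rho_h*\psi_h$. Since
$\int\psi_h|\nabla u_h|\,dx\le\int\theta_h\,d|Du|$, it is enough to show that
any weak-$*$ limit $\theta$ of $\theta_h$ in $L^\infty(|Du|)$, along a sequence
$h\to0$, is zero. Note that $0\le\theta\le M$ and $\theta=0$ outside $K$.

For $g\in C_c^\infty(\R^n)$ we have
$|\rho_h*(g\psi_h)-g\theta_h|\le Mh\|\nabla g\|_\infty$, and so
\[
\int g\,\psi_h\nabla u_h\,dx=\int\rho_h*(g\psi_h)\,dDu
\ \longrightarrow\ \int g\,\theta\,dDu.
\]
Therefore $\theta Du$ is a curl-free measure on $\R^n$. By the Poincar\'e
lemma, $\theta Du=Dw$ for some $w\in BV_{loc}(\R^n)$. The function $w$ is
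constant on each component of $\R^n\setminus K$, and one of these components
contains the connected set $\partial\Omega$. After subtracting a constant we
thus have $w|_\Omega\in BV_c(\Omega)$. As $D(u-w/M)=(1-\theta/M)Du$, minimality
gives
\[
J(u)\le J(u-w/M)=J(u)-\frac1M\int\theta\,\varphi(x,Du).
\]
By $C_1$, it follows that $\theta=0$ $|Du|$-a.e.
\end{proof}

Theorems \ref{main} and \ref{general} will follow from a comparison principle
for sets.

\begin{theorem}\label{sets}
Let $E_1,E_2$ be minimizing sets. If $G:=E_1\setminus E_2$ is contained, up to
a null set, in a compact subset of $\Omega$, then $|G|=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to nested sets.}
Let $F=E_1\cap E_2$, $u=\chi_{E_1}$ and $v=\chi_F$, so that
$u-v=\chi_G\in BV_c(\Omega)$. The coarea formula, subadditivity, and the
minimality of $E_2$ give
\[
J(v)+J(\chi_{E_1\cup E_2})=J(u+\chi_{E_2})\le J(u)+J(\chi_{E_2})
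\le J(u)+J(\chi_{E_1\cup E_2}).
\]
Hence $J(v)=J(u)$, and $v$ is minimizing as well. Fix a compact set $K$ and an
open set $V$, with $K\subset V\subset\subset\Omega$, such that $u_h-v_h$ is
supported in $K$ for all small $h$. Note that $0\le v_h\le u_h\le1$.

\medskip
\emph{Step 2: the gradients are almost parallel.}
Let
\[
\Delta_h=|\nabla u_h|+|\nabla v_h|-|\nabla u_h+\nabla v_h|\ \ge0,
\]
and take $\tilde u_h,\tilde v_h$ from Lemma \ref{mollify}. Their average
belongs to $u+BV_c(\Omega)$. For $x\in V$, the function in \eqref{elliptic} is
convex and homogeneous, hence subadditive. Using this in $V$ and the
subadditivity of $\varphi$ in $\Omega\setminus V$, we find
\[
2J(u)\le J(\tilde u_h+\tilde v_h)
\le J(\tilde u_h)+J(\tilde v_h)-c\int_V\Delta_h
\le2J(u)+Ch^2-c\int_V\Delta_h.
\]
That is,
\begin{equation}\label{deficit}
\int_V\Delta_h\,dx\le Ch^2.
\end{equation}
Next, any two vectors satisfy
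\[
|p\wedge q|^2\le2|p||q|\big(|p||q|-p\cdot q\big)
=|p||q|\big((|p|+|q|)^2-|p+q|^2\big).
\]
Since $u$ and $v$ are bounded, $|\nabla u_h|+|\nabla v_h|\le C/h$. Factoring
the difference of squares, we obtain
\begin{equation}\label{wedge}
|\nabla u_h\wedge\nabla v_h|^2\le Ch^{-2}\,|\nabla u_h|\,\Delta_h.
\end{equation}

\emph{Step 3: a weighted Jacobian tends to zero.}
Let $k_h=v_h(u_h-v_h)=(\rho_h*\chi_F)(\rho_h*\chi_G)$. This function takes
values in $[0,1]$ and is supported in $K$. By \eqref{wedge}, Cauchy--Schwarz
and \eqref{deficit},
\begin{equation}\label{CS}
\Big(\int k_h\,|\nabla u_h\wedge\nabla v_h|\,dx\Big)^2
\le C\int k_h^2\,|\nabla u_h|\,dx\le C\int\rho_h*k_h\,d|Du|.
\end{equation}
At $|Du|$-a.e. point $x$, the set $E_1$ has density $\frac12$, and so its
subset $F$ has density $0$ or $\frac12$. Thus one of $F$ and
$G=E_1\setminus F$ has density $0$ at $x$, and
\[
\rho_h*k_h(x)\le\sup_{B(h,x)}k_h
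\le Ch^{-n}\min\big\{|F\cap B(2h,x)|,\ |G\cap B(2h,x)|\big\}\to0.
\]
By dominated convergence in \eqref{CS},
\begin{equation}\label{jacobian}
k_h\,\nabla u_h\wedge\nabla v_h\to0\qquad\text{in }L^1.
\end{equation}

\emph{Step 4: conclusion.}
Define
\[
X_h=(u_h-v_h)^2(u_h+2v_h)\,\nabla u_h,\qquad
Y_h=3(u_h-v_h)^2\,v_h\,\nabla v_h.
\]
Direct differentiation gives
\[
X_h-Y_h=\tfrac14\nabla\big[(u_h-v_h)^3(u_h+3v_h)\big],\qquad
\curl X_h=\curl Y_h=6k_h\,\nabla u_h\wedge\nabla v_h.
\]
The scalar coefficients in $X_h$ and $Y_h$ lie in $[0,3]$ and are supported in
$K$. In view of \eqref{jacobian}, Lemma \ref{curl} applies to both $u$ and $v$,
and shows that $X_h\to0$ and $Y_h\to0$ in $L^1$. On the other hand,
\[
(u_h-v_h)^3(u_h+3v_h)\to(u-v)^3(u+3v)=\chi_G\qquad\text{in }L^1(\R^n).
\]
Hence $D\chi_G=0$ in $\R^n$. Since $G$ is bounded, $|G|=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
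By Lemma \ref{hyp} below, it suffices to prove \eqref{onesided} under $C_3'$.
Let $\varepsilon>0$ and
$\hat u_2=u_2+\max_{\partial\Omega}(f_1-f_2)+\varepsilon$. By the definition of
$BV_{f_i}(\Omega)$, each point of $\partial\Omega$ is the center of a ball $B$
such that $u_1\le\hat u_2$ a.e. in $B\cap\Omega$. Finitely many of these balls
cover $\partial\Omega$, so $u_1\le\hat u_2$ a.e. outside a compact subset of
$\Omega$. Both functions are minimizing. By Lemma \ref{levels}, Theorem
\ref{sets} applies to $E_1=\{u_1>t\}$ and $E_2=\{\hat u_2>t\}$ for a.e. $t$.
Therefore
\[
\int_\Omega(u_1-\hat u_2)^+\,dx
=\int_{-\infty}^\infty\big|\{u_1>t\}\setminus\{\hat u_2>t\}\big|\,dt=0.
\]
Letting $\varepsilon\to0$ gives \eqref{onesided}. The remaining assertions
follow from \eqref{onesided} and the same inequality with the indices
exchanged.
\end{proof}

\section{About the conditions on the integrand}

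\begin{lemma}\label{hyp}
Assume $C_1$ and $C_2$. Then $C_3'$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\varphi$ satisfies $C_3$;
\item[(ii)] $\varphi(x,\xi)=a(x)|\xi|$ with $a$ locally semiconcave.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient of $\varphi$ is locally Lipschitz where $\xi\ne0$, which gives
\eqref{semiconcave}. At a unit vector $\xi$, the Hessian of the Euclidean norm
is the quadratic form $p\mapsto|p-(p\cdot\xi)\xi|^2$. By $C_3$ and homogeneity,
$\varphi(x,\xi)-c|\xi|$ therefore has nonnegative Hessian in $\xi$ almost
everywhere. Being locally $C^{1,1}$, it is convex in $\xi$ on every segment
that avoids the origin. As $n\ge2$, convexity on the remaining segments follows
by continuity. This is \eqref{elliptic}.

(ii) Condition \eqref{elliptic} holds with $c=\alpha$. Write $a_\pm=a(x\pm z)$
and $b_\pm=|\xi\pm\zeta|$, with $|\xi|=1$. A locally semiconcave function is
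locally Lipschitz, so for $x$ in a compact set and small $z,\zeta$,
\begin{align*}
a_+b_++a_-b_-&=\tfrac12(a_++a_-)(b_++b_-)+\tfrac12(a_+-a_-)(b_+-b_-)\\
&\le\tfrac12\big(2a(x)+C|z|^2\big)\big(2+C|\zeta|^2\big)+C|z||\zeta|.
\end{align*}
This implies \eqref{semiconcave}.
\end{proof}

\begin{remark}
The proof shows where the regularity threshold found in \cite{JMN} comes from.
For a weight $a\in C^{1,\beta}$ with $\beta<1$, the argument of Lemma
\ref{mollify} gives only $h^{1+\beta}$ in \eqref{deficit}, and this no longer
cancels the factor $h^{-2}$ in \eqref{wedge}.
\end{remark}

\end{document}
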